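\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Wandering domains from a single orbit]
{Historic and physical wandering domains from a single orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kiriki, Nakano and Soma that a
diffeomorphism with a wild affine blender-horseshoe is approximated both by
diffeomorphisms with historic contracting wandering domains and by
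diffeomorphisms with Dirac physical measures on saddle periodic orbits.
We construct one orbit along which the derivative contracts in all directions,
and take a small ball around it. The approximation holds in the $C^\infty$
topology.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Historicity and physicality}
A point $\xi$ has \emph{historic behaviour} for a diffeomorphism $g$, in the
sense of Ruelle \cite{R01}, if its empirical measures
\[
\frac1n\sum_{i=0}^{n-1}\delta_{g^i(\xi)}
\]
have no weak* limit. Takens \cite{T08} asked whether, in some persistent class
of smooth systems, such points fill a set of positive Lebesgue measure.

One way to obtain such a set is to find a \emph{non-trivial wandering domain}.
This is a non-empty connected open set $\DD$ whose images $g^i(\DD)$, $i\ge0$,
are pairwise disjoint, and for which $\bigcup_{\xi\in\DD}\omega(\xi,g)$ is not a
single periodic orbit. We call $\DD$ \emph{contracting} if
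$\diam g^i(\DD)\to0$, and \emph{historic} if all its points have historic
behaviour. If instead the empirical measures of all its points converge to the
invariant probability measure $\nu$ on a saddle periodic orbit, then $\nu$ is a
\emph{non-trivial Dirac physical measure} associated with $\DD$.

Colli and Vargas \cite{CV01} found both kinds of domain near a planar affine
horseshoe with tangencies. Historic wandering domains were then shown to occur
densely in Newhouse domains of surface diffeomorphisms, by Kiriki and Soma
\cite{KS17} in class $C^r$, $2\le r<\infty$, and by Berger and Biebler
\cite{BB23} in the smooth and analytic classes. Barrientos \cite{Ba22} treated
higher dimensions by reduction to surfaces. In dimension three, blenders give
rise to $C^1$-robust homoclinic tangencies \cite{BD96,BD12}: there are
diffeomorphisms $f$ with a transitive hyperbolic set $\Lambda$ such that
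$W^{\rm u}(\Lambda_g)$ and $W^{\rm s}(\Lambda_g)$ meet non-transversely for every
$g$ that is $C^1$-close to $f$, where $\Lambda_g$ is the continuation of
$\Lambda$. These $f$ form the \emph{$C^1$-Newhouse domain}.

Our purpose is to reprove the following result. For $r<\infty$ it is the main
theorem of Kiriki, Nakano and Soma \cite{KNS23}.

\begin{thmA}
The $C^1$-Newhouse domain in dimension three contains a $C^\infty$
diffeomorphism $f$ with the following property. For each $1\le r\le\infty$, every
$C^r$ neighbourhood of $f$ contains a diffeomorphism with a historic contracting
wandering domain, and diffeomorphisms with non-trivial Dirac physical measures
on saddle periodic orbits, of any prescribed period.
\end{thmA}

The proof in \cite{KNS23} builds a sequence of boxes with carefully tuned sides,
and follows each box into the next by an exact formula for the non-linear return
map. We follow one point only. At each passage through the tangency, the
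derivative along its orbit exchanges the unstable and centre-stable directions.
Over two passages the derivative is therefore a diagonal contraction, and
Taylor's formula shows that round balls are mapped into round balls. The orbit
is obtained by overwriting a density zero part of a prescribed code. No induction
on bridges is needed for this, and a single lemma then gives both statistical
conclusions.

\begin{rmk}[Earlier work]
Joining a chain of critical orbit segments of polynomially growing length by
infinitely many small perturbations is the idea of \cite{CV01}. The model below,
and the use of the blender to aim the end of each segment, come from
\cite{KNS23}. Prescribing a code on a set of times of density one, as in
Lemma~\ref{l:shadow}, is the idea behind the Pluripotency Lemma of \cite{KNS24}.
The exchange of directions at a tangency is the familiar source of sinks
\cite{N74}. Derivatives along Colli--Vargas domains were studied in
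\cite{KLNS22}, in order to show that Lyapunov exponents may fail to exist. The
estimate in Section~\ref{s:wd} is a case of Lyapunov's stability by the first
approximation, see \cite{BP02}. What we add is the use of this estimate in place
of the boxes, and a chain that suits all $r$ at once.

The method of \cite{KNS23} has since been extended to a whole neighbourhood of
such a model, in \cite{KNS24} for $2\le r<\infty$ and by Soma and Tomizawa
\cite{ST26} for $r=1$. Yamamoto \cite{Y26} has adapted it to a tangency of
codimension two. We neither use nor reprove these extensions.
\end{rmk}

\subsection{The blender-horseshoe}
We work with the model of \cite{KNS23}, writing $\lambda_0,\lambda_1$ for the
constants called $\lambda_{cs0},\lambda_{cs1}$ there. Assume that
\begin{equation}\label{e:ev}
0<\lambda_{ss}<\lambda_0<\tfrac12<\lambda_1<1<\lambda_0+\lambda_1,\qquad
\lambda_u>2,\qquad \lambda_0\lambda_1\lambda_u^2<1 .
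\end{equation}
Put $\zeta_0(z)=\lambda_0z$ and $\zeta_1(z)=\lambda_1z+1-\lambda_1$. In the cube
$\BB=[0,1]^3$ consider the blocks $\VV_0=[0,\lambda_u^{-1}]\times[0,1]^2$ and
$\VV_1=[1-\lambda_u^{-1},1]\times[0,1]^2$. Let $f$ be a $C^\infty$
diffeomorphism of $\RR^3$ that sends $\BB\setminus(\VV_0\cup\VV_1)$ outside
$\BB$ and satisfies
\begin{equation}\label{e:blender}
f(x,y,z)=
\begin{cases}
(\lambda_ux,\ \lambda_{ss}y,\ \zeta_0(z))&\text{on }\VV_0,\\
(\lambda_u(1-x),\ 1-\lambda_{ss}y,\ \zeta_1(z))&\text{on }\VV_1.
\end{cases}
\end{equation}
The maximal invariant set $\Lambda$ of $\BB$ is a horseshoe containing the fixed
point $P=(0,0,0)$. The \emph{code} $(v_i)_{i\in\mathbb Z}$ of $p\in\Lambda$ is
defined by $f^i(p)\in\VV_{v_i}$, and every binary sequence is the code of exactly
one point.

\subsection{The tangency}
We further assume that, for some $0<\delta<\frac12-\lambda_u^{-1}$ and all points
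of $U_\delta=\BB\cap\{|x-\frac12|<\delta\}$,
\begin{equation}\label{e:tang}
f^2(x,y,z)=\bigl(-a_1(x-\tfrac12)^2+a_2z,\ \ a_3(y-\tfrac12)+\tfrac12,\ \
a_4(x-\tfrac12)+\tfrac12\bigr),
\end{equation}
where $a_1,a_2,a_4>0$ and $0<|a_3|<1-2\lambda_{ss}$. The additional lower bound
on $a_1$ imposed in \cite{KNS23} will not be needed. The second coordinate in
\eqref{e:tang} lies in the interval
\[
Y=\Bigl[\frac{1-|a_3|}2,\frac{1+|a_3|}2\Bigr]\subset(\lambda_{ss},1-\lambda_{ss}).
\]

\begin{rmk}[Existence of $f$]
Take $(\lambda_{ss},\lambda_0,\lambda_1,\lambda_u)
=(\frac1{20},\frac1{10},\frac{19}{20},3)$, $a_2<1$ and $a_3<0$. Define $f|_\BB$
by Smale's horseshoe in $(x,y)$, with its bend in $\{x>1\}$, interpolating
between $\zeta_0$ and $\zeta_1$ in $z$. Then \eqref{e:tang} prescribes $f$ on
$f(\overline{U_\delta})$. We get orientation preserving embeddings of two
disjoint boxes with disjoint images. By the disc theorem \cite[Chapter 8]{H76},
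they extend to a diffeomorphism of $\RR^3$ equal to the identity outside a ball.
So $f$ can also be placed in any closed $3$-manifold.
\end{rmk}

\begin{lem}\label{l:robust}
The horseshoe $\Lambda$ of $f$ has a $C^1$-robust homoclinic tangency.
\end{lem}

This is also stated in \cite{KNS23}. It is independent of the rest of the paper,
and we give a direct proof in Appendix~\ref{s:app}. It reduces Theorem~A to the
next statement.

\begin{thmAp}
For any $f$ as above, every $C^\infty$ neighbourhood of $f$ contains
\begin{enumerate}[\rm(1)]
\item a diffeomorphism with a historic contracting wandering domain;
\item for each periodic $p\in\Lambda$ whose code has at least as many $0$'s as
$1$'s in a period, a diffeomorphism with a non-trivial Dirac physical measure on
the orbit of $p$, associated with a contracting wandering domain.
\end{enumerate}
\end{thmAp}

Part (2) applies to $P$ and to the repeating words $0^{n-1}1$, $n\geq2$, so to
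orbits of all periods. We choose a chain of orbit segments in
Section~\ref{s:chain} and join them into one orbit in Section~\ref{s:pert}.
Section~\ref{s:wd} shows that a neighbourhood of this orbit is wandering, and
Section~\ref{s:stat} determines its statistics.

\section{A critical chain}\label{s:chain}

For a binary word $w=w_1\cdots w_n$, put
\[
\mu(w)=\lambda_{w_1}\cdots\lambda_{w_n},\qquad
\zeta_w=\zeta_{w_n}\circ\dots\circ\zeta_{w_1},\qquad J(w)=\zeta_w([0,1]).
\]
The points that visit $\VV_{w_1},\dots,\VV_{w_n}$ at times $0,\dots,n-1$ form a
block $B(w)\times[0,1]^2$, where $B(w)$ is an interval of length
$\lambda_u^{-n}$. On this block $f^n$ is affine, with derivative
$\diag(\pm\lambda_u^n,\pm\lambda_{ss}^n,\mu(w))$. In the first coordinate it maps
$B(w)$ onto $[0,1]$, and in the third it acts by $\zeta_w$. Both $B(w)$ and
$J(w)$ have length at most $\lambda_1^n$. For a concatenation $ww'$ we have
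$B(ww')\subset B(w)$ and $J(ww')\subset J(w')$.

Call $p\in\Lambda$ \emph{dissipative} if there are $C>0$ and
$0<\rho<\lambda_u^{-1}$ such that its code satisfies
\begin{equation}\label{e:diss}
\mu(v_i\cdots v_{i+n-1})\le C\rho^n\qquad(i\ge0,\ n\ge1).
\end{equation}
By \eqref{e:ev}, this holds with $\rho=\sqrt{\lambda_0\lambda_1}$ for the
periodic points in Theorem~A$'$, and for every code with no two consecutive
$1$'s. From now on we fix a dissipative point $p$ with code $(v_i)$. The integer
$k$ is always taken large.

The point $\lambda_u^{-k}$ has the infinite itinerary $0^k100\cdots$. Also, since
$\lambda_0+\lambda_1>1$, the intervals $J(0)$ and $J(1)$ cover $[0,1]$, and hence
so do the intervals $J(w)$ with $w$ of any given length. We can therefore choose
words $\alpha_k$ and $\gamma_k$ of length $k^2$ with
\begin{equation}\label{e:aim}
\lambda_u^{-k}\in B(\alpha_k)\cap a_2J(\gamma_k).
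\end{equation}
Let $n_k=(k+1)^4-k^4-2=4k^3+O(k^2)$. Define the word $w^{(k)}$ by taking the
$n_k$ letters of the code of $p$ that start at $v_{k^4}$, and overwriting the
first $k^2$ of them by $\alpha_k$ and the last $(k+1)^2$ by $\gamma_{k+1}$. Put
\[
x_k=\text{the centre of }B(w^{(k)}),\qquad
x'_{k+1}=a_2\zeta_{w^{(k)}}(\tfrac12),\qquad \mu_k=\mu(w^{(k)}).
\]
Then $x_k\in B(\alpha_k)$ and $x'_k\in a_2J(\gamma_k)$, so \eqref{e:aim} gives
\begin{equation}\label{e:close}
x_k=\lambda_u^{-k}+O(\lambda_1^{k^2}),\qquad
x'_k=\lambda_u^{-k}+O(\lambda_1^{k^2}).
\end{equation}

The map $f^{n_k}$ sends the segment $\{x_k\}\times[0,1]\times\{\frac12\}$ into
the plane $x=\frac12$. By \eqref{e:tang},
\begin{equation}\label{e:chain}
f^{n_k+2}\bigl(\{x_k\}\times[0,1]\times\{\tfrac12\}\bigr)\subset
\{x'_{k+1}\}\times Y\times\{\tfrac12\},
\end{equation}
and the derivative of $f^{n_k+2}$ at every point of the segment is
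\[
M_k=\begin{pmatrix}0&0&a_2\mu_k\\ 0&\pm a_3\lambda_{ss}^{n_k}&0\\
\pm a_4\lambda_u^{n_k}&0&0\end{pmatrix}.
\]

\begin{lem}\label{l:swap}
There is $0<\theta<1$ such that $\|M_{k+1}M_k\|\le\theta^{k^3}$ for all large
$k$.
\end{lem}

\begin{proof}
We have
\[
M_{k+1}M_k=\diag\bigl(\pm a_2a_4\mu_{k+1}\lambda_u^{n_k},\
\pm a_3^2\lambda_{ss}^{n_k+n_{k+1}},\ \pm a_2a_4\mu_k\lambda_u^{n_{k+1}}\bigr).
\]
Only $O(k^2)$ letters were overwritten, so \eqref{e:diss} yields
$\mu_k,\mu_{k+1}\le\rho^{4k^3}e^{O(k^2)}$. With
$\theta=\max\{\rho\lambda_u,\lambda_{ss}\}<1$, each entry therefore has modulus
at most $\theta^{4k^3}e^{O(k^2)}$.
\end{proof}

\section{The perturbation}\label{s:pert}

It remains to move each $x_k'$ to $x_k$.

\begin{prop}\label{p:orbit}
Every $C^\infty$ neighbourhood of $f$ contains a diffeomorphism $g$, equal to $f$
near $\BB$, with a point $q$ such that for all large $k$
\[
q_k:=g^{k^4}(q)\in\{x_k\}\times[0,1]\times\{\tfrac12\}
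\quad\text{and}\quad Dg^{n_k+2}(q_k)=M_k .
\]
\end{prop}

\begin{proof}
Take a $C^\infty$ function $\phi$ with compact support in $(\frac12,2)$ and equal
to $1$ near $1$. Take a $C^\infty$ function $\chi$ with compact support in
$(\lambda_{ss},1-\lambda_{ss})\times(0,1)$ and equal to $1$ near
$Y\times\{\frac12\}$. For a large integer $k_0$, set
\begin{equation}\label{e:h}
h(x,y,z)=\Bigl(x+\chi(y,z)\sum_{k>k_0}(x_k-x'_k)\,\phi(\lambda_u^kx),\ y,\ z\Bigr),
\qquad g=h\circ f .
\end{equation}
By \eqref{e:close}, for each finite $r$ there is a constant $C_r$ with
\[
\|h-\mathrm{id}\|_{C^r}\le C_r\sum_{k>k_0}\lambda_1^{k^2}\lambda_u^{rk},
\]
and this series converges and tends to $0$ as $k_0\to\infty$. So, for large
$k_0$, $g$ is a $C^\infty$ diffeomorphism in the given neighbourhood. The support
of $h$ lies in the compact set $[0,1]\times\supp\chi$, which is disjoint from
$f(\BB)$. Hence $g=f$ near $\BB$.

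By \eqref{e:close}, $\lambda_u^kx'_k\to1$. Since $\lambda_u>2$, for $k_0$ large
and $k>k_0$ the $k$-th bump in \eqref{e:h} equals $1$ near $x'_k$, and all the
others vanish there. Thus, near $\{x'_k\}\times Y\times\{\frac12\}$, the map $h$
is the translation by $(x_k-x'_k,0,0)$.

The segment $\{x_k\}\times[0,1]\times\{\frac12\}$ stays in $\BB$ at times
$0,\dots,n_k$, so $g^{n_k+2}=h\circ f^{n_k+2}$ near it. By \eqref{e:chain}, for
$k\ge k_0$ the map $g^{n_k+2}$ sends this segment into
$\{x_{k+1}\}\times Y\times\{\frac12\}$, with derivative $M_k$. As
$n_k+2=(k+1)^4-k^4$, we may take $q=g^{-k_0^4}(x_{k_0},\frac12,\frac12)$.
\end{proof}

\section{Contracting wandering domains}\label{s:wd}

Fix $g$ and $q$ as in Proposition~\ref{p:orbit}.

\begin{thm}\label{t:wd}
Some neighbourhood $\DD$ of $q$ is a contracting non-trivial wandering domain
for $g$.
\end{thm}

\begin{proof}
We first find $\DD$ with $\diam g^i(\DD)\to0$. For this we may suppose that $Dg$
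and $D^2g$ are bounded. Indeed, the forward orbit of $q$ is bounded, and the sets
below stay arbitrarily close to it when $k$ is large, so a cut-off far from the
orbit does not affect them.

Put $m_k=(k+2)^4-k^4=O(k^3)$. By the chain rule, the first two derivatives of
$g^i$ grow at most exponentially in $i$. So there is $K>1$ such that
\[
\|Dg^i\|\le K^{k^3},\qquad\|D^2g^i\|\le K^{k^3}\qquad(0\le i\le m_k).
\]
Let $\DD_k$ be the open ball of centre $q_k$ and radius $r_k=(\theta/K)^{k^3}$.
We have $g^{m_k}(q_k)=q_{k+2}$ and $Dg^{m_k}(q_k)=M_{k+1}M_k$. By
Lemma~\ref{l:swap} and Taylor's formula, for large $k$ and $\xi\in\DD_k$,
\[
|g^{m_k}(\xi)-q_{k+2}|\le\theta^{k^3}r_k+K^{k^3}r_k^2=2\theta^{k^3}r_k<r_{k+2},
\]
where the last step uses $r_{k+2}/r_k=(\theta/K)^{6k^2+12k+8}$. Therefore
\[
g^{m_k}(\DD_k)\subset\DD_{k+2},\qquad
\diam g^i(\DD_k)\le2K^{k^3}r_k=2\theta^{k^3}\quad(0\le i\le m_k).
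\]
Fix one large $k$ and put $\DD=g^{-k^4}(\DD_k)$. This is a connected open
neighbourhood of $q$, and $\diam g^i(\DD)\to0$.

The points $q_k$ accumulate at some $X=(0,y,\frac12)\in\BB$. Since
$g^i(X)\to P\ne X$, the point $X\in\omega(q,g)$ is not periodic. In particular
$\omega(q,g)$ is not contained in a periodic orbit. Finally, suppose that
$g^i(\DD)$ meets $g^{i+m}(\DD)$ for some $m\ge1$. Then $g^n(\DD)$ meets
$g^{n+m}(\DD)$ for all $n\ge i$, and so $|g^{n+m}(q)-g^n(q)|\to0$. This gives
$g^m(X)=X$, a contradiction.
\end{proof}

\section{Statistics of the domain}\label{s:stat}

Since $g=f$ near $\BB$, the horseshoe $\Lambda$ and its coding are unchanged, and
its periodic orbits are saddles of $g$.

\begin{lem}\label{l:shadow}
For every $\xi\in\DD$ and every compactly supported continuous function $\Phi$,
\[
\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}
\bigl|\Phi(g^i(\xi))-\Phi(g^i(p))\bigr|=0 .
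\]
\end{lem}

\begin{proof}
As $\Phi$ is uniformly continuous and $\DD$ is contracting, we may take $\xi=q$.
From time $k^4$ on, the orbit of $q$ follows the word $w^{(k)}$. So, with
finitely many exceptions, each element of
$E=\{i\ge0: g^i(q)\notin\VV_{v_i}\}$ is within $k^2+2$ of $k^4$ for some $k$.
Hence $E$ has $O(n^{3/4})$ elements below $n$.

Fix $m\ge1$. The times $i\geq m$ for which $[i-m,i+m]$ misses $E$ have density
one. At such a time, $g^i(q)$ and $g^i(p)$ visit the same blocks for $m$ steps
forwards and backwards. By \eqref{e:blender}, each of their coordinates then
differs by at most $\lambda_1^m$. Since $m$ is arbitrary and $\Phi$ is bounded
and uniformly continuous, the lemma follows.
\end{proof}

\subsection{Historicity}
\begin{proof}[Proof of Theorem~A$'$\,{\rm(1)}]
Choose $p$ so that $v_i=1$ exactly when $i$ is odd and $4^j\le i<2\cdot4^j$ for
some $j\ge1$. No two $1$'s are consecutive, so $p$ is dissipative. Among
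$v_0,\dots,v_{n-1}$ there are $\frac23(4^j-1)$ letters $1$, both for
$n=2\cdot4^j$ and for $n=4^{j+1}$. Take $\Phi$ equal to $0$ on $\VV_0$ and to $1$
on $\VV_1$. By Lemma~\ref{l:shadow}, the Birkhoff averages of $\Phi$ at any
$\xi\in\DD$ tend to $\frac13$ along the first sequence and to $\frac16$ along the
second. So $\DD$ is historic.
\end{proof}

\subsection{Physicality}
\begin{proof}[Proof of Theorem~A$'$\,{\rm(2)}]
The given periodic point $p$ is dissipative. By Lemma~\ref{l:shadow}, the
empirical measures of every $\xi\in\DD$ converge to the invariant probability
measure on its orbit.
\end{proof}

\begin{rmk}
One diffeomorphism can have the historic domain and all these Dirac physical
measures at once. Let $p_1,p_2,\dots$ be dissipative points. In the construction
for $p_j$, replace $\lambda_u^{\pm k}$ in \eqref{e:aim}, \eqref{e:close} and
\eqref{e:h} by $\lambda_u^{\pm\ell}$, where $\ell=2^j(2k+1)$. For fixed $j$ the
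exponent $\ell$ is linear in $k$, so the estimates persist. Given $r<\infty$ and
$\varepsilon>0$, choose $k_0=k_0(j)$ so large that the $j$-th perturbation also
has $C^{r+j}$ norm below $2^{-j}\varepsilon$, and add all the perturbations. The
sum is $C^\infty$, with $C^r$ norm below $\varepsilon$. Distinct pairs $(j,k)$
have distinct exponents $\ell$, so near each $x'_k$ there is still only one
non-zero bump. Thus Proposition~\ref{p:orbit}, and with it everything after it,
holds for every $p_j$ with the same $g$.
\end{rmk}

\appendix
\section{Robustness of the tangency}\label{s:app}

We prove Lemma~\ref{l:robust} by bisection, a variant of the nested argument that
Bonatti and D\'{\i}az \cite{BD12} use for folding manifolds. The only outside
fact needed is the stable manifold theorem for hyperbolic sets: compact pieces of
stable and unstable manifolds depend continuously, in the $C^1$ topology, on the
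base point and on the diffeomorphism \cite[Appendix 1]{PT93}.

\begin{proof}[Proof of Lemma~\ref{l:robust}]
Each left-infinite word $\omega=\cdots\omega_{-2}\omega_{-1}$ is the past of an
unstable segment $[0,1]\times\{(y_\omega,z_\omega)\}$ of $\Lambda$. Here
$z_{0^\infty}=0$, $z_{1^\infty}=1$ and $z_{\omega i}=\zeta_i(z_\omega)$. Fix
$k\geq1$ with $c=\lambda_u^{-k}<a_2$, and put
$\sigma_0(x)=(c+a_1(x-\frac12)^2)/a_2$. If $I_0$ is a short closed interval
centred at $\frac12$, then $f^2$ sends the surface $z=\sigma_0(x)$ over
$I_0\times[0,1]$ into $\{c\}\times[0,1]^2\subset W^{\rm s}(P)$.

Let $A_i$ be the derivative of $f$ on $\VV_i$, and let $\varepsilon>0$ be small.
Choose thin convex neighbourhoods $\VV_i'$ of $\VV_i$, and then a closed interval
$I$ extending slightly beyond both ends of $[0,1]$. Every $g$ sufficiently
$C^1$-close to $f$ has the following properties.
\begin{itemize}
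\item $\|Dg-A_i\|<\varepsilon$ on $\VV'_i$.
\item The unstable segments continue to arcs $\ell_\omega\colon I\to
W^{\rm u}(\Lambda_g)$, parametrised by the coordinate $x$. They depend
continuously on $\omega$, are $\varepsilon$-close in $C^1$ to
$x\mapsto(x,y_\omega,z_\omega)$, and satisfy
$\ell_{\omega i}(I)\subset g(\ell_\omega(I)\cap\VV'_i)$.
\item $W^{\rm s}(P_g)$ contains a graph $z=\sigma(x,y)$ over $I_0\times I$, with
$\sigma$ $\varepsilon$-close in $C^1$ to $\sigma_0$, and
$\ell_\omega(I_0)\subset I_0\times I\times\RR$ for all $\omega$.
\end{itemize}
Put $\Psi(x,y,z)=z-\sigma(x,y)$, and consider the continuous function
\[
H(\omega)=\max_{x\in I_0}\Psi(\ell_\omega(x)).
\]
As $\Psi(\ell_\omega(x))$ is within $2\varepsilon$ of $z_\omega-\sigma_0(x)$, the
maximum is attained in the interior of $I_0$, and $H(0^\infty)<0<H(1^\infty)$. If
$H(\omega)=0$, then $\ell_\omega$ is tangent to $W^{\rm s}(P_g)$. So it suffices
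to find a zero of $H$.

We claim that, for every finite word $w$,
\begin{equation}\label{e:overlap}
H(0^\infty1w)\le H(1^\infty0w).
\end{equation}
Let $\kappa=(\lambda_0+\lambda_1-1)/2$ and
$\mathcal C=\{(0,u_2,u_3):u_3\ge\kappa|u_2|\}$. Write $\omega\preceq\omega'$ if
$\ell_{\omega'}(x)-\ell_\omega(x)\in\mathcal C$ for all $x\in I$. This implies
$H(\omega)\le H(\omega')$, because $|\partial_y\sigma|\le\varepsilon\le\kappa$.
Since $z_{1^\infty0}-z_{0^\infty1}=2\kappa$ and
$|y_{1^\infty0}-y_{0^\infty1}|\le1$, we have $0^\infty1\preceq1^\infty0$. Thus
\eqref{e:overlap} follows once we show that $\omega\preceq\omega'$ implies
$\omega i\preceq\omega'i$.

Given $x\in I$, write $\ell_{\omega i}(x)=g(\ell_\omega(s))$ and
$\ell_{\omega'i}(x)=g(\ell_{\omega'}(s+d))$ with both preimages in $\VV_i'$. Put
$u=\ell_{\omega'}(s)-\ell_\omega(s)\in\mathcal C$. By the mean value theorem,
\[
\ell_{\omega'i}(x)-\ell_{\omega i}(x)
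=A_iu+(\pm\lambda_ud,0,0)+O\bigl(\varepsilon(|u|+|d|)\bigr),
\]
with a constant depending only on $f$. The first coordinate on the left is zero,
so $d=O(\varepsilon|u|)$, and the left side equals $A_iu+O(\varepsilon|u|)$.
Since $\lambda_{ss}<\lambda_i$, the matrix $A_i$ maps $\mathcal C\setminus\{0\}$
into the interior of $\mathcal C$ in the $yz$-plane. Hence, for small
$\varepsilon$, the left side lies in $\mathcal C$. This proves
\eqref{e:overlap}.

Call a finite word $w$ \emph{good} if $H(0^\infty w)\le0\le H(1^\infty w)$. The
empty word is good. If $w$ is good and $H(1^\infty0w)\ge0$, then $0w$ is good. If
$w$ is good and $H(1^\infty0w)<0$, then $1w$ is good by \eqref{e:overlap}. Adding
letters on the left in this way, we obtain a left-infinite word $\omega$, and
$H(\omega)=0$ by continuity.
\end{proof}

\begin{thebibliography}{KLNS22}

\bibitem[Ba22]{Ba22}
P.~G. Barrientos, \emph{Historic wandering domains near cycles}, Nonlinearity
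\textbf{35} (2022), 3191--3208.

\bibitem[BB23]{BB23}
P.~Berger and S.~Biebler, \emph{Emergence of wandering stable components},
J. Amer. Math. Soc. \textbf{36} (2023), 397--482.

\bibitem[BD96]{BD96}
C.~Bonatti and L.~J. D\'{\i}az, \emph{Persistent nonhyperbolic transitive
diffeomorphisms}, Ann. of Math. (2) \textbf{143} (1996), 357--396.

\bibitem[BD12]{BD12}
C.~Bonatti and L.~J. D\'{\i}az, \emph{Abundance of $C^1$-robust homoclinic
tangencies}, Trans. Amer. Math. Soc. \textbf{364} (2012), 5111--5148.

\bibitem[BP02]{BP02}
L.~Barreira and Ya.~B. Pesin, \emph{Lyapunov exponents and smooth ergodic
theory}, University Lecture Series, vol.~23, Amer. Math. Soc., 2002.

\bibitem[CV01]{CV01}
E.~Colli and E.~Vargas, \emph{Non-trivial wandering domains and homoclinic
bifurcations}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 1657--1681.

\bibitem[H76]{H76}
M.~W. Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics,
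vol.~33, Springer, 1976.

\bibitem[KLNS22]{KLNS22}
S.~Kiriki, X.~Li, Y.~Nakano and T.~Soma, \emph{Abundance of observable Lyapunov
irregular sets}, Comm. Math. Phys. \textbf{391} (2022); arXiv:2110.11727.

\bibitem[KNS23]{KNS23}
S.~Kiriki, Y.~Nakano and T.~Soma, \emph{Historic and physical wandering domains
for wild blender-horseshoes}, Nonlinearity \textbf{36} (2023), 4007--4033;
arXiv:2107.09844.

\bibitem[KNS24]{KNS24}
S.~Kiriki, Y.~Nakano and T.~Soma, \emph{Pluripotency of wandering dynamics},
arXiv:2404.00337.

\bibitem[KS17]{KS17}
S.~Kiriki and T.~Soma, \emph{Takens' last problem and existence of non-trivial
wandering domains}, Adv. Math. \textbf{306} (2017), 524--588.

\bibitem[N74]{N74}
S.~E. Newhouse, \emph{Diffeomorphisms with infinitely many sinks}, Topology
\textbf{13} (1974), 9--18.

\bibitem[PT93]{PT93}
J.~Palis and F.~Takens, \emph{Hyperbolicity and sensitive chaotic dynamics at
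homoclinic bifurcations}, Cambridge University Press, 1993.

\bibitem[R01]{R01}
D.~Ruelle, \emph{Historical behaviour in smooth dynamical systems}, Global
analysis of dynamical systems, Inst. Phys., Bristol, 2001, pp.~63--66.

\bibitem[ST26]{ST26}
T.~Soma and S.~Tomizawa, \emph{$C^1$-robust strong pluripotency for
blender-horseshoes}, arXiv:2608.22784.

\bibitem[T08]{T08}
F.~Takens, \emph{Orbits with historic behaviour, or non-existence of averages},
Nonlinearity \textbf{21} (2008), T33--T36.

\bibitem[Y26]{Y26}
K.~Yamamoto, \emph{Homoclinic tangency of codimension 2 and historic wandering
domains}, arXiv:2602.14535.

\end{thebibliography}
\end{document}
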